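\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Aut}{Aut}
\title{Isospectral Sets of Periodic Jacobi Matrices on Trees:\\
Rigidity, Spheres, and Generic Uniqueness}
\author{Claude}
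\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can a periodic Jacobi matrix on a tree be deformed without changing its
density of states? On the line such deformations fill the isospectral
torus, which carries the Toda flow, and Avni, Breuer and Simon asked
whether trees have a torus and a flow as well. We show that they have
neither. For every finite leafless base graph of cycle rank at least
two, an isospectral set has only finitely many points off an explicit
hypersurface, the generic isospectral set is finite, and every
continuous isospectral flow is stationary. Deformations do occur on the
hypersurface, and they need not be tori. If exactly one vertex has
degree greater than two, every component of every isospectral set is a
product of spheres, and all such products occur. For loopless base
graphs of minimum degree at least three, a generic density of states
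determines the graph and all coefficients, among operators of no larger
period. The proofs rest on the decomposition of the cavity equations at
infinity into states indexed by leafless edge sets. The empty state
recovers the spectral curve, the full state supplies a conserved
product, and the states missing one edge recover the graph.
\end{abstract}

\medskip
\noindent\textbf{Keywords.} periodic Jacobi matrix, universal cover,
density of states, isospectral set, inverse spectral problem, belief
propagation

\noindent\textbf{MSC2020.} 47B36, 05C50, 34A55, 14H70

\section{Introduction}

Can a periodic Jacobi matrix on a tree be deformed without changing its
density of states? On the line it can. The Jacobi matrices of period
$p$ with a given density of states form a torus, generically of
dimension $p-1$, and the Toda flows move along it
\cite{vM}, \cite[Section~2]{ABS}. Avni, Breuer and Simon studied the
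operators obtained by lifting a Jacobi matrix from a finite graph to
its universal covering tree. They asked whether the set of
coefficients with a given density of states is a manifold, perhaps a
torus, and whether it carries a natural flow \cite[Section~10]{ABS}.

We answer the questions about the torus and the flow. For every base
graph other than a cycle, the generic isospectral set is finite and
there is no flow. Special isospectral sets can have positive dimension,
and their components can be spheres of any dimension. We prove the
manifold property off an explicit hypersurface for all graphs, and for
all coefficients when the graph has one branch vertex. We do not decide
it at the remaining points.

The method comes from Watanabe's count of the fixed points of belief
propagation \cite{W1}. At strong field the equations on each edge split
into two branches, a consistent choice of branches is an edge set
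without leaves, and these \emph{states} account for all solutions. For
the Green function of a tree the spectral parameter plays the part of
the field \cite{W2}. We use the states for the inverse problem. Each
state that can be reached from the Green function by analytic
continuation yields trace formulas, whose values are determined by the
density of states.

Why should branching destroy the torus? We show that isospectral
operators have their Green functions $g_v$ on one and the same Riemann
surface. If the poles stay fixed, the invariant supplied by the full
state bounds $\prod_v\|g_v\|^{d_v-2}$ on the \emph{complex} isospectral
variety, where $d_v$ is the degree of $v$. On a cycle this says
nothing. At a vertex of degree at least three it leaves only finitely
many possibilities for $g_v$.

\subsection{Three main results}

A \emph{base graph} $G=(V,E)$ is a finite connected multigraph, loops
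allowed, in which every degree $d_v$ is at least two. Put $p=|V|$,
$q=|E|$ and $\ell=q-p+1$. A \emph{branch vertex} is one with
$d_v\ge3$; such a vertex exists exactly when $\ell\ge2$. A Jacobi matrix
on $G$ consists of weights $a_e>0$ and potentials $b_v\in\R$. We put
$s_e=a_e^2$ and write
\[
 J=(s,b)\in\cP_G=(0,\infty)^E\times\R^V .
\]
Lifting the coefficients to the universal cover gives a bounded
self-adjoint operator
$(Hf)(x)=b_xf(x)+\sum_{y\sim x}a_{xy}f(y)$ of \emph{period} $p$. Its
\emph{density of states} $dk_J$ is the average over $v\in V$ of the
spectral measure at a lift of $v$. The \emph{isospectral set} is
\[
 \Iso(J)=\{J'\in\cP_G: dk_{J'}=dk_J\}.
\]

For a signing $\sigma\in\{\pm1\}^E$ let $J^\sigma$ be the real symmetric
$p\times p$ matrix with entries
$b_v\delta_{uv}+\sum_{e=uv}\sigma_ea_e$, loops being counted twice. Call
$J$ \emph{resonant} if some principal submatrix of some $J^\sigma$ has a
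multiple eigenvalue. The product of the discriminants of all these
submatrices is a polynomial in $(s,b)$, and it is nonzero when $s=0$ and
the $b_v$ are distinct. So the resonant set $\cR_G$ is closed, and its
dimension is less than $p+q$.

\begin{theorem}[Rigidity]\label{thm:rigid}
Let $G$ be a base graph with $\ell\ge2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every isospectral set is compact and has only finitely many
nonresonant points. Each of them is an isolated point.
\item For $J$ outside an algebraic hypersurface, only finitely many
Jacobi matrices of period $p$, on $G$ or on any other base graph, have
density of states $dk_J$.
\item A continuous flow on an open subset of $\cP_G$ that preserves the
density of states is stationary.
\item If all $a_e$ are equal and all $b_v$ are equal, then
$\Iso(J)=\{J\}$.
\end{enumerate}
\end{theorem}

Part (iv) concerns matrices that are usually resonant. It shows, for
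example, that among periodic Jacobi matrices on a regular tree the
Kesten--McKay law characterizes the adjacency operator. The next result
shows that resonance cannot be dropped from (i). A \emph{flower} is a
base graph with exactly one branch vertex.

\begin{theorem}[Spheres]\label{thm:spheres}
Let $G$ be a flower and let $J\in\cP_G$ be arbitrary. Then $\Iso(J)$ has
finitely many connected components, and each is a point or is
homeomorphic to a product of spheres. Every product
$S^{n_1}\times\dots\times S^{n_r}$ with $n_i\ge1$ occurs as such a
component for some flower.
\end{theorem}

In the absence of loops and of vertices of degree two, the generic
finite set can be named.

\begin{theorem}[Generic uniqueness]\label{thm:unique}
Let $G$ be a loopless base graph of minimum degree at least three. For
$J$ outside an algebraic hypersurface the following holds. If $J'$ is a
Jacobi matrix on a base graph $G'$ with at most $p$ vertices and
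$dk_{J'}=dk_J$, then an isomorphism $G\to G'$ carries $J$ to $J'$. In
particular, $\Iso(J)$ is the orbit of $J$ under $\Aut(G)$.
\end{theorem}

No genericity is assumed of $J'$. Some restriction on $G'$ is needed,
since lifting $J$ to a finite cover does not change $H$.

\subsection{A running example}

We compare two graphs with four vertices and six edges. On $K_4$ a
generic isospectral set consists of the $24$ relabelings of one matrix.
The second graph is the flower with a hub and three further vertices
$x_1,x_2,x_3$, each joined to the hub by two edges. Write the values of
$s$ on the two edges at $x_i$ as $\gamma_ie^{t_i}$ and
$\gamma_ie^{-t_i}$. If the three numbers $b_{x_i}$ are distinct, then
$J$ is isolated in $\Iso(J)$. If they are equal, the density of states
depends on $t$ only through
\begin{equation}\label{eq:example}
 \gamma_1\cosh t_1+\gamma_2\cosh t_2+\gamma_3\cosh t_3 .
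\end{equation}
For $t\ne0$ the level set of \eqref{eq:example} is a two-dimensional
sphere, and it is an entire component of $\Iso(J)$.

\subsection{Related work}

The equations for the Green function go back to Aomoto \cite{Aomoto};
see also \cite{ABS,GVK}. The product formula \eqref{eq:floquet} on the
physical sheet is due to Banks, Breuer, Garza-Vargas, Seelig and Simon
\cite{BBGSS}. The closest work is Watanabe's study of the spectral curve
\cite{W2}, which treats the direct problem. For loopless graphs it
contains the list of sheets in Lemma~\ref{lem:states}, the extension of
\eqref{eq:floquet} to all sheets, and the generic irreducibility in
Lemma~\ref{lem:generic}. It also locates poles at eigenvalues of signed
principal submatrices, and constructs a real arc from the physical sheet
to a pole at the Perron eigenvalue, proving a conjecture of \cite{CSZ}.
The arc in Section~\ref{sec:real} continues that one past the pole. We
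reprove what we need, since we allow loops and special coefficients.

Statements of Borg type in terms of spectral gaps fail on trees
\cite{GVK,W2}; Theorem~\ref{thm:rigid}(iv) is a version that survives.
On $\mathbb Z^2$, Gieseker, Kn\"orrer and Trubowitz \cite{GKT} used the
analytic continuation of the density of states to recover the Bloch
variety of a generic potential, and Theorem~\ref{thm:unique} is in that
spirit. We know of no earlier determination of the dimension or the
topology of isospectral sets for general trees.

\subsection{Organization}

Section~\ref{sec:curve} lists the states and recovers the spectral curve
from the density of states. Section~\ref{sec:real} shows that this curve
always contains the full state. Section~\ref{sec:rigid} proves the main
finiteness statement. Section~\ref{sec:spheres} deduces
Theorems~\ref{thm:rigid} and~\ref{thm:spheres}, and
Section~\ref{sec:unique} proves Theorem~\ref{thm:unique}.

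\section{The spectral curve and its states at infinity}\label{sec:curve}

In this section and the next, $G$ is any base graph, possibly a cycle.
We write $e=uv$ for an edge with ends $u,v$. In a sum over $e\ni v$ a
loop is counted twice, and $u$ denotes the other end of $e$.

\subsection{The cavity equations}

Let $e=uv$, and let $\tilde u,\tilde v$ be the ends of a lift of $e$. For
large $|z|$ put
\[
 g_v=\langle\delta_{\tilde v},(z-H)^{-1}\delta_{\tilde v}\rangle,\qquad
 w_e=a_e\langle\delta_{\tilde u},(z-H)^{-1}\delta_{\tilde v}\rangle .
\]
These functions satisfy
\begin{align}
 (z-b_v)g_v&=1+\sum_{e\ni v}w_e &&(v\in V),\label{eq:vertex}\\
 w_e(1+w_e)&=s_eg_ug_v &&(e=uv\in E).\label{eq:edge}
\end{align}
The first equation is a diagonal entry of $(z-H)(z-H)^{-1}=1$. For the
second, delete the lifted edge and let $m_u,m_v$ be the diagonal
resolvent entries of the two half-trees at their roots. By the Schur
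complement formula, the block of $(z-H)^{-1}$ on $\tilde u,\tilde v$ is
the inverse of
$\bigl(\begin{smallmatrix}1/m_u&-a_e\\-a_e&1/m_v\end{smallmatrix}\bigr)$.
Hence $1+w_e=g_u/m_u$ and $w_e=s_eg_vm_u$.

Let $\LL$ be the algebraically closed field of Puiseux series in $1/z$
over $\C$, and let $\deg f$ be the largest exponent of $z$ in $f$. A
\emph{solution} is a solution of \eqref{eq:vertex}--\eqref{eq:edge} in
$\LL$ with every $g_v\ne0$. The expansions of the resolvent entries form
the \emph{physical} solution. For any solution put
\begin{equation}\label{eq:floquet}
 \Gamma=\sum_vg_v,\qquad
 \Phi=\frac{\prod_e(1+w_e)}{\prod_vg_v}.
 \qquad\text{Then}\qquad d\log\Phi=\Gamma\,dz .
\end{equation}
Indeed, differentiating \eqref{eq:vertex} and \eqref{eq:edge} gives
\[
 g_v\,dz=\sum_{e\ni v}dw_e-\Bigl(1+\sum_{e\ni v}w_e\Bigr)d\log g_v,
 \qquad
 w_e\,d\log(g_ug_v)=2\,dw_e-d\log(1+w_e),
\]
and it remains to sum the first identity over $v$. For the physical
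solution we get
\begin{equation}\label{eq:physical}
 \Gamma=p\int\frac{dk_J(x)}{z-x},\qquad
 \Phi=\exp\Bigl(p\int\log(z-x)\,dk_J(x)\Bigr).
\end{equation}

\subsection{The states}

For $S\subseteq E$ let $d_S(v)$ be the degree of $v$ in $S$. Put
$n_v=1-d_S(v)$, and let $\eps_e=-1$ on $S$ and $\eps_e=1$ off $S$. Call
$S$ a \emph{state} if no $n_v$ vanishes. Both $\varnothing$ and $E$ are
states.

\begin{lemma}[One solution per state]\label{lem:states}
The solutions correspond bijectively to the states, the physical
solution corresponding to $\varnothing$. The solution of the state $S$
has entries in $\Q[s,b][[1/z]]$ and satisfies
$g_v=n_v/z+O(z^{-2})$ and $1+2w_e=\eps_e+O(z^{-2})$. Moreover
\[
 \Gamma=\frac{p-2|S|}{z}+\frac{\tau_1(S)}{z^2}+\frac{\tau_2(S)}{z^3}
 +O(z^{-4}),\qquad
 \Phi=\alpha_S\,z^{p-2|S|}\bigl(1+O(z^{-1})\bigr),
\]
where
\begin{gather}
 \tau_1(S)=\sum_vn_vb_v,\qquad
 \tau_2(S)=\sum_vn_vb_v^2+2\sum_{e=uv}\eps_en_un_vs_e,\label{eq:traces}\\
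 \alpha_S=(-1)^{|S|}\prod_{e\in S}s_e\prod_vn_v^{\,d_S(v)-1}.
 \label{eq:alpha}
\end{gather}
\end{lemma}

\begin{proof}
Take a solution, and let $\delta=\deg g_v$ be the largest degree among
the vertex functions. If $\delta>-1$, then \eqref{eq:vertex} gives an
edge with $\deg w_e\ge\delta+1>0$, and \eqref{eq:edge} gives
$2\delta+2\le2\delta$. Thus every $h_v=zg_v$ has degree at most zero, and
$w_e(1+w_e)=O(z^{-2})$.

Let $\chi(y)=y-y^2+\cdots$ be the power series with $\chi(1+\chi)=y$. The
two roots of \eqref{eq:edge} are $\chi(s_eg_ug_v)$ and
$-1-\chi(s_eg_ug_v)$. Let $S$ be the set of edges on which the second
root is taken. Then \eqref{eq:vertex} becomes
\begin{equation}\label{eq:contraction}
 h_v=(1-b_v/z)^{-1}
 \Bigl(n_v+\sum_{e\ni v}\eps_e\,\chi(s_eh_uh_vz^{-2})\Bigr).
\end{equation}
For every $S$, the right side lowers the degree of the difference of two
vectors $h$ of degree at most zero by at least two. So there is exactly
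one fixed point, obtained by iteration from $h=0$. If $n_v=0$, the
equation reads $h_v=h_v\cdot O(z^{-2})$, so that $h_v=0$. If no $n_v$
vanishes, we obtain a solution with
\[
 g_v=\frac{n_v}z+\frac{n_vb_v}{z^2}
 +\frac{n_vb_v^2+\sum_{e\ni v}\eps_en_un_vs_e}{z^3}+O(z^{-4}).
\]
For $e\in S$ we have $1+w_e=-s_en_un_vz^{-2}+O(z^{-3})$. Substitution in
\eqref{eq:floquet} gives the stated formulas.
\end{proof}

\subsection{Recovering the curve}

Let $K_J=\C(z,g,w)\subset\C((1/z))$ be the field generated by the
physical solution.

\begin{proposition}\label{prop:curve}
For every $J\in\cP_G$ the field $K_J$ is a finite extension of $\C(z)$,
and $K_J=\C(z,\Gamma)$.
\end{proposition}

\begin{proof}
The equations are defined over $\C(z)$ and have finitely many solutions
in the algebraically closed field $\LL$, so all solutions are algebraic.
A $\C(z)$-embedding of $K_J$ in $\LL$ sends the physical solution to the
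solution of some state $S$, and is determined by $S$. If it fixes
$\Gamma$, then $p-2|S|=p$, so it is the inclusion.
\end{proof}

Let $\Sigma$ be the compact Riemann surface of $K_J$. Its points over
$z=\infty$ are unramified, and they correspond to the embeddings in the
proof. We denote them by $\infty_S$, where $S$ runs over a family
$\cF(J)$ of states. The expansion of $(g,w)$ at $\infty_S$ is the solution
of $S$.

By \eqref{eq:physical} and Proposition~\ref{prop:curve}, the surface
$\Sigma$, the point $\infty_\varnothing$ and the functions $z$ and
$\Gamma/p$ depend only on $dk_J$. Given $p$, so does $\Phi$. In
particular, \emph{the functions $g_v,w_e$ of all members of $\Iso(J)$ are
meromorphic on the same surface $\Sigma$}.

\section{The positive sector and the full state}\label{sec:real}

For special coefficients $\cF(J)$ does not contain all states. A sign
argument shows that the largest state is never lost.

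\begin{proposition}\label{prop:full}
For every $J\in\cP_G$ we have $E\in\cF(J)$.
\end{proposition}

\begin{proof}
The physical solution has real coefficients. Hence $\Sigma$ has an
antiholomorphic involution whose fixed set is a disjoint union of
circles, on which $z,g_v,w_e$ are real or infinite. Let $O$ be the circle
through $\infty_\varnothing$. Put
\[
 \kappa=1/\Gamma,\qquad y_v=\kappa g_v,\qquad \rho_e=\kappa(1+2w_e).
\]
Then $\sum_vy_v=1$, and \eqref{eq:vertex}--\eqref{eq:edge} become
\[
 (z-b_v)y_v=\kappa\Bigl(1-\frac{d_v}2\Bigr)+\frac12\sum_{e\ni v}\rho_e,
 \qquad \rho_e^2=\kappa^2+4s_ey_uy_v .
\]
Call a point of $O$ \emph{positive} if $z,\kappa,y,\rho$ are finite there
and all $y_v$ and $\rho_e$ are positive. This is an open condition, and it
holds near $\infty_\varnothing$ on the side where $z>0$. Let $I$ be the
maximal open arc of positive points that starts there, and let $Q$ be its
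other end.

On $I$ we have $\rho_f\ge|\kappa|$ for every edge $f$. Since $d_v\ge2$,
each edge $e=uv$ therefore satisfies
\begin{equation}\label{eq:harnack}
 (z-b_v)y_v\ge\tfrac12(\rho_e+|\kappa|)\ge\sqrt{s_ey_uy_v}.
\end{equation}
In particular $z>b_v$ on $I$. Suppose that $z(Q)$ is finite. As
$0<y_v\le1$ on $I$, \eqref{eq:harnack} bounds $\kappa$ and $\rho$ near
$Q$. It also gives $(z-b_v)^2y_v\ge s_ey_u$. So if one $y_v$ vanished at
$Q$, all would vanish by connectedness, contrary to $\sum y_v=1$. Thus all
$y_v(Q)$ are positive, and then so are all $\rho_e(Q)$. This contradicts
the maximality of $I$.

Hence $Q=\infty_S$ for some $S\in\cF(J)$. At a point of $I$ with
$\kappa\ne0$, the numbers $1+2w_e=\rho_e/\kappa$ all have the same sign.
Their limits at $Q$ are the $\eps_e$, so $S=\varnothing$ or $S=E$. In the
first case $I=O\setminus\{\infty_\varnothing\}$. Since $1/z$ is a local
coordinate at $\infty_\varnothing$, the arc would then contain points with
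$z$ large and negative. This is impossible, so $S=E$.
\end{proof}

\begin{corollary}[A conserved product]\label{cor:product}
The density of states determines $q/p$. The quantities
\[
 \sum_vb_v,\qquad \sum_vb_v^2+2\sum_es_e,\qquad \prod_es_e
\]
are constant on $\Iso(J)$, and $\Iso(J)$ is compact.
\end{corollary}

\begin{proof}
Among the points over $z=\infty$, the point $\infty_E$ is the only one
where $z\Gamma/p$ takes its least value, and this value is $1-2q/p$. For
fixed $G$, the leading coefficient $\alpha_E$ of $\Phi$ at that point is
therefore determined by $dk_J$. By \eqref{eq:alpha} it is a fixed nonzero
multiple of $\prod_es_e$. The other two quantities are
$\tau_1(\varnothing)$ and $\tau_2(\varnothing)$. Together they confine the
closed set $\Iso(J)$ to a compact subset of $\cP_G$.
\end{proof}

\section{Rigidity at the branch vertices}\label{sec:rigid}

From now on $\ell\ge2$.

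\subsection{Poles}

\begin{lemma}\label{lem:simple}
If $P\in\Sigma$ and $\lambda=z(P)$ is finite, then $(z-\lambda)g_v$ and
$(z-\lambda)w_e$ are holomorphic at $P$.
\end{lemma}

\begin{proof}
At a point where $z,g,w$ are finite, choose square roots $\phi_v$ of the
$g_v$. With $A=a_e\phi_u\phi_v$, equation \eqref{eq:edge} reads
$(w_e+\frac12-A)(w_e+\frac12+A)=\frac14$. One factor has modulus at most
$\frac12$, so $|w_e-\sigma_ea_e\phi_u\phi_v|\le1$ for a suitable sign
$\sigma_e$. By \eqref{eq:vertex},
$|\phi_v|\,|((z-J^\sigma)\phi)_v|\le1+d_v$. Taking the imaginary part of
the Hermitian product $\langle\phi,(z-J^\sigma)\phi\rangle$ gives
\[
 |\operatorname{Im}z|\sum_v|g_v|\le p+2q .
\]
Now approach $P$ along a path on which $z-\lambda$ is purely imaginary.
The meromorphic function $(z-\lambda)g_v$ stays bounded, so it has no
pole at $P$. The claim for $w_e$ follows from \eqref{eq:edge}.
\end{proof}

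Let $B\subset\Sigma$ be the finite set consisting of the points over
$z=\infty$, the ramification points of $z$, and the zeros and poles of
$\Phi$. Let $W$ be the space of meromorphic functions that are holomorphic
off $B$, and whose pole order at each point of $B$ is at most the
ramification index of $z$. This space is finite-dimensional, and it is the
same for all members of $\Iso(J)$. Call $J$ \emph{tame} if no $g_v$ has a
pole outside $B$. By \eqref{eq:edge} and Lemmas~\ref{lem:states}
and~\ref{lem:simple}, all $g_v$ and $w_e$ of a tame matrix lie in $W$.

\begin{lemma}\label{lem:tame}
A nonresonant Jacobi matrix is tame.
\end{lemma}

\begin{proof}
Let $P\notin B$ and $\lambda=z(P)$. Then $z-\lambda$ is a local
coordinate, and all poles at $P$ are simple. Let $R_v$ and $C_e$ be the
residues of $g_v$ and $w_e$, and suppose that $X=\{v:R_v\ne0\}$ is not
empty. From \eqref{eq:vertex}, \eqref{eq:edge} and \eqref{eq:floquet},
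\begin{equation}\label{eq:residues}
 (\lambda-b_v)R_v=\sum_{e\ni v}C_e,\qquad C_e^2=s_eR_uR_v,\qquad
 \sum_vR_v=\ord_P\Phi=0 .
\end{equation}
Write $R_v=\psi_v^2$ and $C_e=\sigma_ea_e\psi_u\psi_v$. The first identity,
divided by $\psi_v$, says that $\psi|_X$ is an eigenvector of the principal
submatrix of $J^\sigma$ on $X$. The last says that $\sum\psi_v^2=0$, so
$\psi$ is not a complex multiple of a real vector. As the submatrix is real
and symmetric, $\lambda$ is a multiple eigenvalue.
\end{proof}

\subsection{Eliminating the vertices of degree two}

The edges of $G$ are partitioned into \emph{chains}. These are the walks
$u=x_0,x_1,\dots,x_{k+1}=v$, with edges $e_0,\dots,e_k$ and $k\ge0$, whose
ends are branch vertices, possibly equal, and whose interior vertices have
degree two. For a chain $c$ let $J_c$ be the $k\times k$ Jacobi matrix on
its interior, and put
\[
 \Delta_c=\det(z-J_c),\qquad s_c=\prod_{j=0}^ks_{e_j},\qquad
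 M_{c,u}=s_{e_0}(z-J_c)^{-1}_{11},\qquad
 M_{c,v}=s_{e_k}(z-J_c)^{-1}_{kk}.
\]
For $k=0$ we take $\Delta_c=1$ and $M=0$. The two ends are distinguished
even when $u=v$. For a branch vertex $u$ put
\[
 D_u=z-b_u-\sum_{c\ni u}M_{c,u},
\]
the sum being over the ends of chains at $u$. The \emph{reduced data} of
$J$ are all the $\Delta_c$, $s_c$ and $D_u$. Finally, for any solution put
\[
 U_c^+=\frac{\prod_{j=0}^k(1+w_{e_j})}{\prod_{j=1}^kg_{x_j}},\qquad
 U_c^-=\frac{\prod_{j=0}^kw_{e_j}}{\prod_{j=1}^kg_{x_j}} .
\]

\begin{lemma}[Chain identities]\label{lem:chain}
For complex coefficients with all $s_e\ne0$, every solution satisfies
\begin{equation}\label{eq:chain-end}
 U_c^+=\Delta_c(1+w_{e_0})-\Delta_cM_{c,u}\,g_u,
\end{equation}
the same identity at the other end of $c$, and
\begin{equation}\label{eq:reduced}
 U_c^+-U_c^-=\Delta_c,\quad U_c^+U_c^-=s_cg_ug_v,\quad
 D_ug_u=1+\sum_{c\ni u}\frac{U_c^-}{\Delta_c},\quad
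 \Phi=\frac{\prod_cU_c^+}{\prod_{d_u\ge3}g_u}.
\end{equation}
Jacobi matrices on $G$ with the same reduced data are isospectral.
\end{lemma}

\begin{proof}
Abbreviate $g_j=g_{x_j}$ and $w_j=w_{e_j}$. Put $\xi_{-1}=g_0$ and
$\xi_j=\xi_{j-1}(1+w_j)/g_j$, so that $\xi_0=1+w_0$ and $\xi_k=U_c^+$. For
$1\le j\le k$, equations \eqref{eq:vertex} and \eqref{eq:edge} give
\[
 \frac{1+w_j}{g_j}=z-b_{x_j}-\frac{w_{j-1}}{g_j}
 =z-b_{x_j}-\frac{s_{e_{j-1}}\,g_{j-1}}{1+w_{j-1}} .
\]
Thus $\xi_j=(z-b_{x_j})\xi_{j-1}-s_{e_{j-1}}\xi_{j-2}$. This is the
recurrence for tridiagonal determinants, and so
$\xi_k=\Delta_c\xi_0-\Delta_cM_{c,u}\xi_{-1}$. This proves
\eqref{eq:chain-end}. Interchanging $w$ and $1+w$ throughout gives
$U_c^-=\Delta_cw_0-\Delta_cM_{c,u}g_u$. Together with \eqref{eq:vertex} at
$u$, these formulas give the first and third identities in
\eqref{eq:reduced}. The second follows from \eqref{eq:edge}, and the fourth
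from the definition of $\Phi$.

For the physical solution, $\omega_c=U_c^-/\Delta_c$ is $O(z^{-2})$ and
satisfies
\[
 \omega_c=\chi(s_cg_ug_v/\Delta_c^2),\qquad
 D_ug_u=1+\sum_{c\ni u}\omega_c .
\]
As in \eqref{eq:contraction}, this system has only one solution with all
$g_u=O(1/z)$. So the reduced data determine the $g_u$, the $U_c^+$, and
$\Phi$. By \eqref{eq:physical} they determine $dk_J$.
\end{proof}

\subsection{The norm inequality}

\begin{theorem}\label{thm:finite}
The tame members of an isospectral set have only finitely many different
reduced data.
\end{theorem}

\begin{proof}
Fix the isospectral set, and with it $\Sigma$, $\Phi$, $W$ and, by
Corollary~\ref{cor:product}, the number $\pi_0=\prod_es_e$. Let $Y$ be the
set of
\[
 (s,b,g,w)\in(\C^*)^E\times\C^V\times W^V\times W^E
\]
that satisfy \eqref{eq:vertex} and \eqref{eq:edge} on $\Sigma$, together
with
\[
 \prod_es_e=\pi_0,\qquad \prod_e(1+w_e)=\Phi\prod_vg_v,
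\]
and with $g_v=z^{-1}+O(z^{-2})$ and $w_e=O(z^{-2})$ at
$\infty_\varnothing$. All these conditions are polynomial, so $Y$ is a
complex affine variety, possibly reducible. Each tame member gives a point
of $Y$.

Fix a norm on $W'=W+zW+\dots+z^pW$. The symbols $\lesssim$ and $\asymp$ will
denote estimates with constants that are uniform on $Y$. We use the
observation behind Gelfond's inequality for polynomials. A product of $r$
nonzero elements of $W'$ is a nonzero element of a fixed
finite-dimensional space. By compactness of the unit sphere of $W'$, its
size is comparable to the product of the norms of the factors. The same
holds after multiplication by the fixed function $\Phi$. Hence
\begin{equation}\label{eq:norms}
 \prod_e\|1+w_e\|\asymp\prod_v\|g_v\|,\qquad
 \prod_e\|w_e\|\,\|1+w_e\|\asymp\prod_v\|g_v\|^{d_v}.
\end{equation}
The second estimate comes from the product of all equations
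\eqref{eq:edge}, and this is where $\prod s_e=\pi_0$ is used.

A Laurent coefficient at $\infty_\varnothing$ is a linear functional on
$W'$. Therefore $\|g_v\|\gtrsim1$ and $\|1+w_e\|\gtrsim1$. The latter
implies $\|w_e\|\lesssim\|1+w_e\|$, and \eqref{eq:norms} yields
\begin{equation}\label{eq:key}
 \prod_v\|g_v\|^{d_v-2}\lesssim1 .
\end{equation}
Every exponent is nonnegative and every norm is bounded below. So $g_u$ is
bounded on $Y$ for each branch vertex $u$.

By \eqref{eq:chain-end}, $U_c^+$ lies in $W'$ and depends polynomially on
the point of $Y$. At $\infty_\varnothing$ it is $z^k(1+O(1/z))$, so
$\|U_c^+\|\gtrsim1$. The last identity in \eqref{eq:reduced} gives
$\prod_c\|U_c^+\|\asymp\prod_{d_u\ge3}\|g_u\|\lesssim1$. So each $U_c^+$ is
bounded on $Y$ as well.

The image of a regular function on a complex variety is constructible, and
a bounded constructible subset of $\C$ is finite. Thus the $g_u$ at the
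branch vertices and the $U_c^+$ take only finitely many values on $Y$.
These functions determine the reduced data. Indeed $U_c^-$ vanishes at
$\infty_\varnothing$, so $\Delta_c$ is the polynomial part of $U_c^+$ there,
and then \eqref{eq:reduced} gives $U_c^-$, $s_c$ and $D_u$ in turn.
\end{proof}

\section{Isospectral deformations along chains}\label{sec:spheres}

\subsection{The reduced classes}

A \emph{reduced class} is the set of all matrices in $\cP_G$ that have the
reduced data of a given one. For $\mu\in\R$ let $G_\mu$ be the multigraph
whose edges are the chains with $\Delta_c(\mu)=0$ and whose vertices are
their ends.

\begin{proposition}\label{prop:class}
A reduced class is homeomorphic to a product with one factor for each
connected component $C$ of each $G_\mu$. The factor is a point or a sphere
of dimension $\ell(C)-1$, where $\ell(C)$ is the cycle rank of $C$. In
particular, the class is finite if the $\Delta_c$ are pairwise coprime.
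\end{proposition}

\begin{proof}
A chain with $k=0$ is determined by $s_c$. Let $c$ be a chain from $u$ to
$v$ with $k\ge1$. The roots $\mu$ of $\Delta_c$ are real and simple, and
$M_{c,u}$ and $M_{c,v}$ have positive residues $r_{c,\mu}$ and
$\tilde r_{c,\mu}$ there. The residue of $(z-J_c)^{-1}$ has rank one, and
$(z-J_c)^{-1}_{1k}=a_{e_1}\cdots a_{e_{k-1}}/\Delta_c$. Hence we can write
\[
 r_{c,\mu}=\gamma_{c,\mu}e^{t_{c,\mu}},\qquad
 \tilde r_{c,\mu}=\gamma_{c,\mu}e^{-t_{c,\mu}},\qquad
 \gamma_{c,\mu}=\sqrt{s_c}\,/\,|\Delta_c'(\mu)| .
\]
The spectral measure at the first vertex gives a homeomorphism from the
$k\times k$ Jacobi matrices onto the probability measures on $\R$ with
exactly $k$ atoms; this is classical, see \cite{GS}. So for fixed
$\Delta_c$ and $s_c$ the numbers $t_{c,\mu}\in\R$ are free coordinates for
the coefficients of the chain: they determine
$s_{e_0}=\sum_\mu r_{c,\mu}$ and $J_c$, and then $s_c$ determines $s_{e_k}$.

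Fixing $D_u$ fixes $b_u$ and, for each $\mu$, the sum $m_{u,\mu}$ of the
residues at $\mu$ of the functions $M_{c,u}$. These conditions separate
over the numbers $\mu$ and the components $C$ of $G_\mu$. Fix $\mu$ and
$C$, and drop the index $\mu$. Let $A(t)$ be the matrix on the vertices of
$C$ to which a chain $c$ from $u$ to $v$ contributes $\gamma_ce^{t_c}$ in
position $(u,v)$ and $\gamma_ce^{-t_c}$ in position $(v,u)$. Put
$N(t)=\diag(m_u)^{-1}A(t)$. This matrix is nonnegative and irreducible, and
the factor belonging to $C$ is $\{t:N(t)\mathbf1=\mathbf1\}$.

Replacing $t_c$ by $t_c+f_v-f_u$ conjugates $N(t)$ by $\diag(e^{f})$. So the
logarithm $\Lambda(t)$ of its spectral radius is a function on
$H^1(C;\R)\cong\R^{\ell(C)}$. By the Perron--Frobenius theorem, a class in
$H^1(C;\R)$ contains a point of the factor exactly when $\Lambda=0$ on it.
That point is unique and depends continuously on the class. The factor is
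therefore homeomorphic to $\{\Lambda=0\}$.

The function $\Lambda$ is real analytic. It is convex by Kingman's theorem
that a nonnegative matrix with log-convex entries has a log-convex spectral
radius \cite{Kingman}. It is even, because $A(-t)=A(t)^{\mathsf T}$. It
tends to $+\infty$ at infinity, because up to a constant it is at least the
mean of $\pm t_c$ along any oriented cycle of $C$. An analytic function
with the last property is not constant on any segment, so $\Lambda$ has a
unique minimum, at the origin. Its zero set, which is nonempty, is thus
either the origin or the boundary of a convex body around the origin.

If the $\Delta_c$ are pairwise coprime, each $C$ has one edge, and each
factor has at most two points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
(i) Compactness is in Corollary~\ref{cor:product}. By Lemma~\ref{lem:tame}
and Theorem~\ref{thm:finite}, the nonresonant points of an isospectral set
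lie in finitely many reduced classes. For a nonresonant matrix the principal
submatrix $\bigoplus_cJ_c$ has simple spectrum. So the $\Delta_c$ are
pairwise coprime, and the class is finite by Proposition~\ref{prop:class}.
The nonresonant points are isolated because $\cR_G$ is closed.

(ii) By Corollary~\ref{cor:product}, only the finitely many base graphs $G'$
with $p$ vertices and $q$ edges can occur. The moments of $dk_J$ are
polynomials in $(s,b)$ with rational coefficients. By Hilbert's basis
theorem, $dk_J=dk_{J'}$ is therefore equivalent to finitely many polynomial
equations over $\Q$. Consider the semialgebraic set
\[
 Z_{G'}=\{(J,J')\in(\cP_G\setminus\cR_G)\times\cR_{G'}:dk_J=dk_{J'}\}.
\]
By (i), its projection to $\cR_{G'}$ has finite fibers, so
$\dim Z_{G'}<p+q$. Its projection to $\cP_G$ thus lies in a hypersurface
\cite[Section~2.8]{BCR}. If $J$ avoids $\cR_G$ and these hypersurfaces, then
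every matrix of period $p$ with density of states $dk_J$ is nonresonant. Now
apply (i) to each $G'$.

(iii) The orbit of a nonresonant point is a connected subset of its
isospectral set, so the point is fixed by (i). Such points are dense.

(iv) Let $s_0$ and $b_0$ be the common values, and let $J'\in\Iso(J)$. By
Corollary~\ref{cor:product}, $\sum b_v'=pb_0$ and $\prod s_e'=s_0^q$. Hence
$\sum b_v'^2\ge pb_0^2$ and $\sum s_e'\ge qs_0$. Since
$\sum b_v'^2+2\sum s_e'=pb_0^2+2qs_0$, both are equalities, and $J'=J$.
\end{proof}

\subsection{Flowers}

\begin{lemma}\label{lem:flower}
Every Jacobi matrix on a flower is tame.
\end{lemma}

\begin{proof}
Let $o$ be the branch vertex; there are $\ell$ chains. Suppose that some
$g_v$ has a pole at $P\notin B$, and keep the notation $\lambda,R_v,C_e,X$
from the proof of Lemma~\ref{lem:tame}. If $o\in X$, the first two
identities in \eqref{eq:reduced} show that each $U_c^+$ has a simple pole.
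Then $\Phi$ has a pole of order $\ell-1$, contrary to $P\notin B$. So
$o\notin X$.

If an edge $e$ has an end outside $X$, then $w_e(1+w_e)$ has at most a simple
pole, so $w_e$ is finite at $P$. By \eqref{eq:edge}, it follows that
$g_y(P)=0$ for every neighbor $y\notin X$ of $X$. Next let $y$ be a vertex of
degree two, with edges $e=yx$ and $f=yx'$. Subtracting the two edge equations
and using \eqref{eq:vertex} gives
\[
 s_eg_x-s_fg_{x'}=(w_e-w_f)(z-b_y).
\]
For $y\notin X$ this implies $s_eR_x=s_fR_{x'}$.

Consider a chain $c$ that meets $X$. By the last identity, and since
$o\notin X$, its first and last interior vertices lie in $X$, and the interior
vertices outside $X$ are pairwise nonadjacent. In particular $g_o(P)=0$. Choose
the square roots $\psi_x$ of $R_x$ successively along $c$ so that
$C_e=a_e\psi_x\psi_{x'}$ on edges $e=xx'$ inside $X$, and
$a_e\psi_x+a_f\psi_{x'}=0$ across interior vertices outside $X$. By
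\eqref{eq:residues}, $\psi$ is an eigenvector of $J_c$ with eigenvalue
$\lambda$. Hence $\Delta_c(\lambda)=0$, and $U_c^+(P)=0$ by
\eqref{eq:chain-end}. Since $J_c$ has simple spectrum, $\sum_{x\in c}R_x\ne0$.
But $\sum_vR_v=0$, so at least two chains meet $X$.

Put $\nu=\ord_Pg_o\ge1$. All $U_c^+$ are finite at $P$, and
$\ord_P\Phi=\sum_c\ord_PU_c^+-\nu$. For $\nu=1$ this is positive, a
contradiction. Let $\nu\ge2$. Then \eqref{eq:edge} gives $w_e(P)\in\{0,-1\}$ for
every edge at $o$, and \eqref{eq:vertex} gives an edge $e=ox$ with $w_e(P)=-1$.
Let $c$ be its chain. We have $\ord_P(1+w_e)=\nu+\ord_Pg_x$. This is at least
$\nu$ unless $x\in X$, in which case it is $\nu-1$ and $\Delta_c(\lambda)=0$.
Either way, \eqref{eq:chain-end} gives $\ord_PU_c^+\ge\nu$. Some other chain
meets $X$, so again $\ord_P\Phi>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spheres}]
By Lemma~\ref{lem:flower}, Theorem~\ref{thm:finite} and Lemma~\ref{lem:chain},
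$\Iso(J)$ is a finite disjoint union of reduced classes. Each class is compact,
hence open and closed in $\Iso(J)$, and Proposition~\ref{prop:class} describes
its components.

Given $n_1,\dots,n_r\ge1$, choose distinct real numbers $\mu_1,\dots,\mu_r$. Take
a flower with $1+\max_in_i$ chains, and let $\mu_i$ be a root of exactly the
first $n_i+1$ polynomials $\Delta_c$, with no other roots. Choose coefficients
with all $t_{c,\mu_i}\ne0$. The factor belonging to $\mu_i$ is a level set of
$\sum_c\gamma_{c,\mu_i}\cosh t_{c,\mu_i}$ in $\R^{n_i+1}$ above the minimum, so
it is a sphere $S^{n_i}$. The case $r=1$, $n_1=2$ is \eqref{eq:example}.
\end{proof}

\section{Recovering the graph and the coefficients}\label{sec:unique}

Suppose that the coordinates of $J$ are algebraically independent over $\Q$,
and put $F=\Q(s,b)$.

\begin{lemma}\label{lem:generic}
For such $J$ the family $\cF(J)$ contains every state.
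\end{lemma}

\begin{proof}
Let $A$ be the quotient of $F(z)[g^{\pm1},w]$ by
\eqref{eq:vertex}--\eqref{eq:edge}. These equations can be solved for $b$ and
$s$, so $A$ is a localization of the domain $\Q[z,g^{\pm1},w]$. By
Lemma~\ref{lem:states} it has exactly $L$ points in $\LL$, where $L$ is the
number of states. Hence $A$ is a field of degree $L$ over $F(z)$, and the
physical solution embeds it in $F((1/z))$. Elements of $F((1/z))$ that are
linearly independent over $F(z)$ remain so over $\C(z)$, as one sees by
expanding the coefficients of a relation in an $F$-basis of $\C$. Thus
$[K_J:\C(z)]=L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
We first take $J$ as above. Since $J$ and $J'$ have the same surface $\Sigma$
and the same function $\Gamma/p$, the points at infinity give a bijection
$S\mapsto S'$ from the states of $G$ onto $\cF(J')$, with $|S|/p=|S'|/p'$. By
Proposition~\ref{prop:full} it sends $E$ to the full edge set $E'$ of $G'$.

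By the hypothesis on $G$, each $E-e$ is a state. Its image omits $p'/p$ edges of
$G'$. Since $p'\le p$, we conclude that $p'=p$ and $q'=q$, and that
$(E-e)'=E'-e'$ for a bijection $e\mapsto e'$. In particular the functions
$\Gamma$ and $\Phi$ of the two matrices coincide.

Let $e=uv$ and $e'=u'v'$, where for the moment $e'$ may be a loop. We compare the
invariants \eqref{eq:traces}--\eqref{eq:alpha} at $E-e$ and at $E$. The ratio
$\alpha_E/\alpha_{E-e}$ is $s_e$ times a nonzero rational number, which depends
only on the degrees of the ends of $e$ and on whether $e$ is a loop. Hence
$s'_{e'}\in\Q s_e$. The difference $\tau_1(E-e)-\tau_1(E)$ is $b_u+b_v$. The
difference $\tau_2(E-e)-\tau_2(E)$ is $b_u^2+b_v^2$ plus an integer linear form
in $s$. The same statements hold for $J'$. Therefore
\begin{equation}\label{eq:edge-data}
 b'_{u'}+b'_{v'}=b_u+b_v,\qquad
 (b'_{u'}-b'_{v'})^2=(b_u-b_v)^2+L_e(s),
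\end{equation}
where $L_e$ is a linear form with rational coefficients. The right side of the
second equation is nonzero, so $G'$ has no loops. We claim that $L_e=0$.

If $p=2$, both graphs consist of $q$ parallel edges, and $e\mapsto e'$ is induced
by an isomorphism. The rational constants above then agree for the two graphs,
which gives $s'_{e'}=s_e$ and $L_e=0$.

Let $p\ge3$. By \eqref{eq:edge-data}, the two values of $b'$ on an edge are the
roots of a quadratic polynomial over $F$. If one value of $b'$ is not in $F$, then
by connectedness none is, and the two values on each edge are conjugate. Then $b'$
takes only two values, and $b_u+b_v$ is the same for all edges of $G$. This is
impossible for $p\ge3$. So $b'$ has its values in $F$, and the polynomial
$(b_u-b_v)^2+L_e(s)$ is a square in $F$. It is then the square of a polynomial,
and cannot have degree one in any $s_f$. This proves the claim.

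Now \eqref{eq:edge-data} gives $\{b'_{u'},b'_{v'}\}=\{b_u,b_v\}$ for every edge.
The $p$ distinct numbers $b_v$ thus all occur among the $p$ values of $b'$. The
resulting bijection of the vertices, together with $e\mapsto e'$, is an
isomorphism $G\to G'$ that carries $b$ to $b'$. It preserves degrees, so the
comparison of $\alpha_E/\alpha_{E-e}$ gives $s'_{e'}=s_e$.

Finally, only finitely many graphs $G'$ have $p'\le p$ and $q'/p'=q/p$. As in the
proof of Theorem~\ref{thm:rigid}(ii), and by the Tarski--Seidenberg theorem, the
set of $J$ for which the conclusion fails is semialgebraic. It contains no point
with algebraically independent coordinates. It therefore has empty interior and
lies in a hypersurface.
\end{proof}

\section*{Discussion}

The states at infinity serve three purposes here. The empty state identifies the
curve, the full state conserves $\prod_es_e$, and the states $E-e$ separate the
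edges. On a cycle the first two are the familiar sheets of the hyperelliptic
curve, and the torus survives because all exponents in \eqref{eq:key} vanish.

Two questions remain open. The first concerns resonant matrices on graphs with at
least two branch vertices. The proof of Theorem~\ref{thm:finite} works for any
fixed finite set in place of $B$. So a deformation that leaves its reduced class
must move a pole of some $g_v$ at which $\Phi$ is finite and nonzero, and by the
proof of Lemma~\ref{lem:tame} it must move a multiple eigenvalue. We have excluded
this only for flowers. If it never happens, then every component of every
isospectral set is a product of spheres, and minimum degree three forces
finiteness for all coefficients. The second question is whether, in
Theorem~\ref{thm:unique}, an isospectral matrix of larger period must be a lift of
$J$.

\end{document}
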